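\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs dynamics for NLS on the disc: a short proof]
{A short construction of the invariant Gibbs dynamics for NLS on the disc}
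\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forlano and Wang (2025) on the radial defocusing nonlinear Schr\"odinger equation on the unit disc with Gibbs initial data. For every power nonlinearity, the frequency truncated solutions converge almost surely to a global solution, the limiting dynamics has the flow property, and the Gibbs measure is invariant. The proof rests on two elementary estimates: a bound on the maximal function in time of the truncated solutions, and a deterministic $L^2$-stability estimate for solutions whose maximal function lies in a Lebesgue space. It uses no random ansatz, Fourier restriction norm, or counting estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider radial solutions to the defocusing nonlinear Schr\"odinger equation (NLS) on the unit disc $\D\subset\R^2$:
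\begin{align}
\begin{cases}
i\dt u+\Delta u=F(u), \qquad F(u):=|u|^{2k}u,\\
u(0)=u_0,\\
u|_{\R\times\partial\D}=0,
\end{cases}
\qquad (t,x)\in\R\times\D,
\label{NLS}
\end{align}
where $k\ge1$. The problem is to define a flow for \eqref{NLS} on a set of full Gibbs measure and to show that it preserves this measure.

On tori, this problem goes back to Lebowitz-Rose-Speer \cite{LRS} and Bourgain \cite{BO94,BO96}; higher powers on $\mathbb T^2$ were treated by Deng-Nahmod-Yue \cite{DNY}. On the disc, Tzvetkov \cite{Tz1,Tz2} solved it for sub-quintic nonlinearities. Bourgain-Bulut \cite{BB} then showed, for all $k\in\N$, that the frequency truncated solutions converge almost surely, but their work left the group property of the limit open. Forlano-Wang \cite{FW} obtained this property by adapting the random averaging operators of \cite{DNY}. Their argument is an induction on frequencies that combines Strichartz, counting, and multilinear Gaussian estimates. Related methods were recently applied on the three-dimensional ball by Burq-Camps-Sun-Tzvetkov \cite{BCST}.

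Our purpose is to prove the main results of \cite{FW} by a direct argument. Apart from textbook analysis and probability, we use only the classical facts on the Bessel function $J_0$ listed in \eqref{bessel}.

\subsection{NLS on the disc}

Let $0<\ld_1<\ld_2<\cdots$ be the positive zeros of $J_0$, and set
\[
e_n(x)=\frac{J_0(\ld_n|x|)}{\|J_0(\ld_n|\cdot|)\|_{L^2(\D)}}.
\]
These real functions satisfy $-\Delta e_n=\ld_n^2e_n$, vanish on $\partial\D$, and form an orthonormal basis of the radial subspace of $L^2(\D)$, which we denote simply by $L^2$. We define $H^s$ by $\|f\|_{H^s}^2=\sum_n\ld_n^{2s}|\jb{f,e_n}|^2$, and put $H^{\frac12-}=\bigcap_{s<\frac12}H^s$ and $S(t)=e^{it\Delta}$. We work with the following class of solutions.

\begin{definition}\label{DEF:dom}
Let $I\ni0$ be a compact interval. We call $u\in C(I;L^2)$ a \emph{dominated solution} to \eqref{NLS} if there exists $U\in L^{6k}(\D)$ such that $|u(t,x)|\le U(x)$ almost everywhere on $I\times\D$, and
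\begin{align}
u(t)=S(t)u_0-i\int_0^tS(t-t')F(u(t'))\,dt',\qquad t\in I.
\label{Duhamel}
\end{align}
A \emph{global dominated solution} is a function that is a dominated solution on $[-T,T]$ for every $T>0$.
\end{definition}

Since $6k\ge4k+2$, the bound $|u|\le U$ gives $F(u)\in L^\infty(I;L^2)$, so \eqref{Duhamel} makes sense in $L^2$. The definition is deterministic, refers to no approximation scheme, and includes all bounded solutions.

\subsection{The Gibbs measure}

The Hamiltonian of \eqref{NLS} is
\[
H(u)=\frac12\int_\D|\nabla u|^2dx+R(u),\qquad R(u)=\frac1{2k+2}\int_\D|u|^{2k+2}dx.
\]
Fix $\beta>0$, and let $\{g_n\}_{n\in\N}$ be independent complex Gaussian random variables with density $\pi^{-1}e^{-|z|^2}$ on a probability space $(\Omega,\mathcal F,\PP)$. We denote by $\mu$ the law on $L^2$ of
\begin{align}
u_0^\omega=\sqrt{\frac2\beta}\,\sum_{n=1}^\infty\frac{g_n(\omega)}{\ld_n}e_n.
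\label{data}
\end{align}
Lemma \ref{LEM:gauss} below shows that $R$ is finite $\mu$-almost everywhere. Hence the Gibbs measure, formally $Z^{-1}e^{-\beta H(u)}du$, is the probability measure
\[
d\rho_k=Z^{-1}e^{-\beta R(u)}d\mu,
\]
and it is equivalent to $\mu$. The choice $\beta=1$ corresponds to $e^{-H(u)}du$, while $\beta=2\pi^2$ gives the series $\sum_n g_ne_n/(\pi\ld_n)$ written in \cite{BB,FW}. We keep $\beta$ arbitrary, so that normalizations play no role.

\subsection{Main results}

For dyadic $N$, let $\P_{\le N}$ be the orthogonal projection onto the span of $\{e_n:\ld_n\le N\}$, and let $\P_N=\P_{\le N}-\P_{\le N/2}$. As in \cite{FW}, the approximate solutions $u_N$ are defined by
\begin{align}
i\dt u_N+\Delta u_N=\P_{\le N}F(u_N),\qquad u_N(0)=\P_{\le N}u_0.
\label{NLSN}
\end{align}
This is a Hamiltonian ODE on the range of $\P_{\le N}$. It conserves $H$, and so its solutions are global.

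Let $\Sigma$ be the set of $u_0\in L^2$ for which \eqref{NLS} has a global dominated solution belonging to $C(\R;H^{\frac12-})$.

\begin{theorem}\label{THM:main}
Let $k\ge1$ be a real number.

\smallskip
\noindent\textup{(i)} For each $u_0\in L^2$ and each compact interval $I\ni0$, the equation \eqref{NLS} has at most one dominated solution on $I$. For $u_0\in\Sigma$, we denote the global dominated solution by $u(t,u_0)$.

\smallskip
\noindent\textup{(ii)} For all $u_0\in\Sigma$ and all $t,t'\in\R$, we have $u(t',u_0)\in\Sigma$ and
\begin{align}
u\big(t,u(t',u_0)\big)=u(t+t',u_0).
\label{flow}
\end{align}

\smallskip
\noindent\textup{(iii)} There is an event $\Omega_0$ with $\PP(\Omega_0)=1$ such that, for $\omega\in\Omega_0$, we have $u_0^\omega\in\Sigma$, and the solutions $u_N$ to \eqref{NLSN} with data \eqref{data} converge to $u=u(\cdot,u_0^\omega)$ in $C([-T,T];H^{\frac12-})$ for every $T>0$. More precisely, for $0\le s<\frac12$ and $\eps>0$,
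\begin{align}
\|u-u_N\|_{C([-T,T];H^s)}\le C(\omega,T,s,\eps)\,N^{s-\frac12+\eps}.
\label{rate}
\end{align}
\end{theorem}

In \cite[Theorem 1.1]{FW}, the convergence to a solution and the flow property are stated for $k\in\N$ and $0<T\ll1$, on an event $\Omega_T$ with $\PP(\Omega_T^c)\le C_\theta e^{-T^{-\theta}}$. That statement follows from Theorem~\ref{THM:main} with $\Omega_T=\Omega_0$. We also recover \cite[Theorem 1.3]{FW}, with no separate globalization argument.

\begin{theorem}\label{THM:inv}
The set $\Sigma$ has full $\rho_k$-measure. The maps $\Phi(t):u_0\mapsto u(t,u_0)$ form a one-parameter group of bijections of $\Sigma$, and each of them preserves \textup{(}the completion of\textup{)} $\rho_k$.
\end{theorem}

\begin{remark}
In \eqref{flow}, both sides refer to the unique dominated solution, and the identity holds for all $t,t'$ simultaneously. By Theorem \ref{THM:inv}, for each fixed $t'$ the left-hand side is also, almost surely, the limit of the solutions to \eqref{NLSN} with data $u(t',u_0^\omega)$.
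\end{remark}

\begin{remark}
The method of \cite{FW} gives more information than the two theorems quoted above, namely a decomposition of the solution into a random resonant part and a smoother remainder. We do not obtain this decomposition. Moreover, we use the truncated Gibbs measures even for short times. Thus we do not address the extensions indicated in \cite[Remarks 1.2 and 1.4]{FW}, which concern truncating only the data and the local theory for the focusing equation.
\end{remark}

\subsection{Ingredients of the proof}

For $k\ge2$, the data \eqref{data} lie below the scaling critical Sobolev regularity $1-\frac1k$. The ansatz in \cite{FW} is designed to produce a remainder above this regularity, which requires removing a resonant interaction that has no smoothing. We do not look for any smoothing. Instead, we estimate the difference $w$ of two solutions $u,v$ in $L^2$, using only the pointwise bound
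\[
|F(u)-F(v)|\le V(x)|w|,\qquad V(x)\sim\sup_{|t|\le T}|u(t,x)|^{2k}+\sup_{|t|\le T}|v(t,x)|^{2k}.
\]
Two observations then suffice.

First, $V\in L^3(\D)$ is enough for $L^2$-stability (Proposition \ref{PROP:stab}). The radial eigenfunctions are bounded in $L^3(\D)$, and the eigenvalues are so sparse that the eigenfunction expansion of the resolvent converges absolutely. After a Laplace transform in time, the required estimate, with no loss of derivatives, comes from the triangle inequality.

Second, the truncated solutions satisfy such a bound on $V$, with moments uniform in $N$ (Proposition \ref{PROP:max}). At a fixed time and a fixed point $x\ne0$, invariance shows that $\P_Ku_N(t,x)$ decays like a negative power of $K$ in every $L^p(\Omega)$. Taking the supremum in time costs only $K^{3/p}$, which is harmless for large $p$.

Both steps build on earlier ideas. Using the truncated Gibbs measures to obtain space-time bounds, and then comparing truncated solutions, is the strategy of Bourgain-Bulut \cite{BB}. Their Proposition \textup{3.2} gives $L^p_xL^q_t$-bounds for finite $q$, which they combine with $X^{s,b}$-estimates; here we reach $q=\infty$. Controlling time derivatives through invariance is standard in compactness arguments; see \cite{BTT}. Passing from resolvent bounds to space-time bounds by Plancherel's theorem is due to Kato \cite{Kato}, and uniform $L^p$-resolvent bounds on $\R^d$ are due to Kenig-Ruiz-Sogge \cite{KRS}. For linear equations on $\R^d$, time-dependent potentials have been handled through their supremum in time in, for example, \cite{RV,Gold,Seo}. Our contribution is the observation that these tools fit together on the disc and give a uniqueness class containing almost every Gibbs solution.

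Section \ref{SEC:pre} collects the eigenfunction and Gaussian estimates. In Section \ref{SEC:outline}, we state the two propositions and deduce Theorems \ref{THM:main} and \ref{THM:inv} from them. The propositions are proved in Sections \ref{SEC:stab} and \ref{SEC:max}.

\section{Preliminary}\label{SEC:pre}

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\D)$ and $\jb{f,g}=\int_\D f\overline g\,dx$. In the norm of $L^p_xL^2_t$, the time integral is taken first and is over $\R$. Implicit constants in $\les$ may depend on $k$, $\beta$, and any parameters shown as subscripts. The letters $K,N$ denote dyadic integers that are at least $4$; note that $\P_{\le2}=0$ since $\ld_1>2$. We will use the inequality
\begin{align}
|F(z)-F(z')|\le(2k+1)\big(|z|^{2k}+|z'|^{2k}\big)|z-z'|,\qquad z,z'\in\mathbb C.
\label{Flip}
\end{align}

\subsection{Eigenfunction estimates}

The following facts are classical; see \cite{Watson} or \cite[Section 2]{Tz1}:
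\begin{align}
\ld_n=\pi\big(n-\tfrac14\big)+O\big(\tfrac1n\big),\qquad
|J_0(y)|\les\min(1,y^{-\frac12})\ \ (y>0),\qquad
\|J_0(\ld_n|\cdot|)\|_2\sim n^{-\frac12}.
\label{bessel}
\end{align}
They imply
\begin{align}
\ld_n\sim n,\qquad|\ld_n-\ld_m|\ges|n-m|,\qquad|e_n(x)|\les\min\big(n^{\frac12},|x|^{-\frac12}\big).
\label{eigen}
\end{align}
Since $|x|^{-\frac12}\in L^3(\D)$ and $\sum_{\ld_n\le K}\|e_n\|_\infty^2\les K^2$, we obtain
\begin{align}
\sup_n\|e_n\|_3<\infty\qquad\text{and}\qquad\|\P_Kf\|_\infty\les K\|\P_Kf\|_2.
\label{bern}
\end{align}

\subsection{Probabilistic lemmas}

In this subsection, $u_0=u_0^\omega$ is given by \eqref{data}. Recall that a centered Gaussian vector $X$ in a fixed dimension satisfies $\|X\|_{L^p(\Omega)}\les_p\|X\|_{L^2(\Omega)}$ for $p<\infty$.

\begin{lemma}\label{LEM:gauss}
Let $2\le p<\infty$.

\smallskip
\noindent\textup{(i)} For $0\le\alpha\le\frac12$ and $x\ne0$, we have $\|\P_Ku_0(x)\|_{L^p(\Omega)}\les_p(K|x|)^{-\alpha}$.

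\smallskip
\noindent\textup{(ii)} The random variable $Y:=\sum_K\|\P_Ku_0\|_{6k}$ belongs to $L^p(\Omega)$.

\smallskip
\noindent\textup{(iii)} We have $\E\|\nabla F(\P_{\le N}u_0)\|_2^2\les N(\log N)^{2k}$.
\end{lemma}

\begin{proof}
By \eqref{eigen}, we have $\ld_n^{-2}e_n(x)^2\les n^{-1}(n|x|)^{-2\alpha}$. Summing over $K/2<\ld_n\le K$ bounds the variance of $\P_Ku_0(x)$ by $C(K|x|)^{-2\alpha}$, which proves (i).

For (ii), we may assume $p\ge6k$. Minkowski's inequality and (i) with $\alpha=\frac1{6k}$ give
\[
\big\|\|\P_Ku_0\|_{6k}\big\|_{L^p(\Omega)}\les_pK^{-\frac1{6k}}\bigg(\int_\D\frac{dx}{|x|}\bigg)^{\frac1{6k}},
\]
which is summable in $K$.

For (iii), let $v=\P_{\le N}u_0$. Then $|\nabla F(v)|\les|v|^{2k}|\nabla v|$, and $\E|v(x)|^2\les\sum_{\ld_n\le N}n^{-1}\les\log N$. Hence
\[
\E|\nabla F(v)(x)|^2\les\big(\E|v(x)|^{8k}\big)^{\frac12}\big(\E|\nabla v(x)|^4\big)^{\frac12}\les(\log N)^{2k}\,\E|\nabla v(x)|^2.
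\]
It remains to integrate in $x$ and use $\E\|\nabla v\|_2^2=\frac2\beta\#\{n:\ld_n\le N\}\les N$.
\end{proof}

Since $2k+2\le6k$, part (ii) shows that, almost surely,
\begin{align}
R(\P_{\le N}u_0)\longrightarrow R(u_0)<\infty\qquad\text{and}\qquad R_*:=\sup_NR(\P_{\le N}u_0)\les Y^{2k+2}<\infty.
\label{Rconv}
\end{align}
We define a measure on $\Omega$ by
\[
d\nu=e^{-\beta R_*}d\PP.
\]
Then $\nu\le\PP$, and the two measures have the same null sets. This single measure lets us use the invariance for all $N$ at once.

\begin{lemma}\label{LEM:inv}
Let $f\ge0$ be a Borel function on the range of $\P_{\le N}$. Then, for every $t\in\R$,
\begin{align}
\E\Big[f(u_N(t))\,e^{-\beta R(\P_{\le N}u_0)}\Big]=\E\Big[f(\P_{\le N}u_0)\,e^{-\beta R(\P_{\le N}u_0)}\Big].
\label{invN}
\end{align}
In particular,
\begin{align}
\int f(u_N(t))\,d\nu\le\E\big[f(\P_{\le N}u_0)\big].
\label{transfer}
\end{align}
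\end{lemma}

\begin{proof}
In the coordinates $c_n=\jb{u_N,e_n}$, the equation \eqref{NLSN} reads $i\dot c_n=2\,\partial H/\partial\overline{c_n}$. Its flow preserves $H$ and, by Liouville's theorem, the Lebesgue measure $dc$. It therefore preserves $e^{-\beta H}dc$. The law of $\P_{\le N}u_0$ is a constant multiple of $\exp(-\frac\beta2\sum\ld_n^2|c_n|^2)\,dc$, so this is \eqref{invN}. The bound \eqref{transfer} follows from $e^{-\beta R_*}\le e^{-\beta R(\P_{\le N}u_0)}\le1$.
\end{proof}

\section{Outline of the proof}\label{SEC:outline}

\subsection{The a priori estimates}

The first estimate is deterministic and linear.

\begin{proposition}[Stability]\label{PROP:stab}
Let $I\subset[-T,T]$ be a compact interval containing $0$, and let $\Pi$ be either the identity or one of the projections $\P_{\le N}$. Suppose that $w\in C(I;L^2)$ and $G\in L^2(I;L^2)$ satisfy $\Pi w(0)=w(0)$ and
\[
w(t)=S(t)w(0)-i\int_0^tS(t-t')\Pi G(t')\,dt',\qquad t\in I.
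\]
Suppose also that, for some $0\le V\in L^3(\D)$ and $E\in L^2(I\times\D)$,
\begin{align}
|G(t,x)|\le V(x)|w(t,x)|+|E(t,x)|\quad\text{almost everywhere.}
\label{Gbd}
\end{align}
Then, with an absolute constant $C$,
\[
\sup_{t\in I}\|w(t)\|_2\le Ce^{C(1+T)(1+\|V\|_3^2)}\big(\|w(0)\|_2+\|E\|_{L^2(I\times\D)}\big).
\]
\end{proposition}

The second estimate provides the function $V$.

\begin{proposition}[Maximal function]\label{PROP:max}
Let $T>0$, let $u_N$ solve \eqref{NLSN} with data \eqref{data}, and set $U_N(x)=\sup_{|t|\le T}|u_N(t,x)|$. Then
\[
\sup_N\int\|U_N\|_{6k}^{24k}\,d\nu<\infty.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{THM:main} assuming Propositions \ref{PROP:stab} and \ref{PROP:max}}
\leavevmode

\smallskip
\noindent\textbf{Step 1: Uniqueness and the flow property.}
Let $u,\wt u$ be dominated solutions on $I$ with the same data, and with majorants $U,\wt U\in L^{6k}(\D)$. By \eqref{Flip}, Proposition \ref{PROP:stab} applies with
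\[
w=u-\wt u,\quad\Pi=\mathrm{Id},\quad G=F(u)-F(\wt u),\quad V=(2k+1)(U^{2k}+\wt U^{2k}),\quad E=0.
\]
It gives $w=0$, which proves (i).

Now let $u_0\in\Sigma$, $u=u(\cdot,u_0)$, and $t'\in\R$. The translate $u(\cdot+t')$ belongs to $C(\R;H^{\frac12-})$, satisfies \eqref{Duhamel} with data $u(t')$, and has a majorant in $L^{6k}(\D)$ on each compact interval. Hence $u(t')\in\Sigma$, and \eqref{flow} follows from (i). This proves (ii).

\smallskip
\noindent\textbf{Step 2: Convergence.}
Fix $T\in\N$, take $u_0=u_0^\omega$, and define $\delta_N\ge0$ by
\[
\delta_N^2=\|\P_{2N}u_0\|_2^2+\int_{-T}^T\|\P_{2N}F(u_N(t))\|_2^2\,dt.
\]
The function $F(u_N(t))$ is $C^1$ and vanishes on $\partial\D$, so $\|\P_{2N}F(u_N(t))\|_2\le N^{-1}\|\nabla F(u_N(t))\|_2$. Also, $\E\|\P_{2N}u_0\|_2^2\les N^{-1}$. Thus \eqref{transfer} and Lemma \ref{LEM:gauss}\,(iii) yield
\[
\int\delta_N^2\,d\nu\les_TN^{-1}(\log N)^{2k}.
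\]
Since $\sum_N(\log N)^{-2}$ converges over dyadic $N$, this bound and Proposition \ref{PROP:max} show that
\begin{align}
\sum_N\frac1{(\log N)^2}\bigg(\|U_N\|_{6k}^{24k}+\frac{N\delta_N^2}{(\log N)^{2k}}\bigg)<\infty
\qquad\text{and}\qquad\liminf_{N\to\infty}\|U_N\|_{6k}<\infty
\label{good}
\end{align}
almost surely; for the second assertion we used Fatou's lemma. Let $\Omega_0$ be the event of probability one on which $Y<\infty$ and \eqref{good} holds for every $T\in\N$.

Fix $\omega\in\Omega_0$. In the rest of this proof, constants may depend on $\omega$ and $T$. From \eqref{good},
\begin{align}
\|U_N\|_{6k}^{4k}\les(\log N)^{\frac13}\qquad\text{and}\qquad\delta_N\les N^{-\frac12}(\log N)^{k+1}.
\label{good2}
\end{align}
The difference $w=u_{2N}-u_N$ satisfies $w(0)=\P_{2N}u_0$ and $(i\dt+\Delta)w=\P_{\le2N}G$, where
\[
G=F(u_{2N})-F(u_N)+\P_{2N}F(u_N).
\]
By \eqref{Flip}, the hypothesis \eqref{Gbd} holds with $V=(2k+1)(U_N^{2k}+U_{2N}^{2k})$ and $E=\P_{2N}F(u_N)$. Moreover, $\|V\|_3^2\les(\log N)^{\frac13}$ by \eqref{good2}. Proposition \ref{PROP:stab} therefore gives
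\begin{align}
\sup_{|t|\le T}\|u_{2N}(t)-u_N(t)\|_2\les e^{C(\log N)^{1/3}}\delta_N\les_\eps N^{-\frac12+\eps}
\label{cauchy}
\end{align}
for every $\eps>0$. Since $w=\P_{\le2N}w$, we have $\|w\|_{H^s}\le(2N)^s\|w\|_2$ for $s\ge0$. Summing \eqref{cauchy} over dyadic scales, we conclude that $u_N$ converges in $C([-T,T];H^s)$ for all $s<\frac12$, with the rate \eqref{rate}. As $T\in\N$ is arbitrary, this defines a limit $u\in C(\R;H^{\frac12-})$.

\smallskip
\noindent\textbf{Step 3: The limit is a dominated solution.}
By \eqref{cauchy}, the series $\sum_N(u_{2N}-u_N)$ converges absolutely in $L^2([-T,T]\times\D)$, so $u_N\to u$ almost everywhere on $[-T,T]\times\D$. Hence $|u|\le U:=\liminf_NU_N$ almost everywhere there, and $U\in L^{6k}(\D)$ by Fatou's lemma and \eqref{good}. Next, \eqref{Flip}, \eqref{good2}, and \eqref{rate} give
\[
\|F(u_N)-F(u)\|_{L^1([-T,T]\times\D)}\les\big(\|U_N\|_{6k}^{2k}+\|U\|_{6k}^{2k}\big)\sup_{|t|\le T}\|u_N(t)-u(t)\|_2\longrightarrow0.
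\]
Since each $e_n$ is bounded, we may let $N\to\infty$ in the identity
\[
\jb{u_N(t),e_n}=e^{-it\ld_n^2}\jb{u_0,e_n}-i\int_0^te^{-i(t-t')\ld_n^2}\jb{F(u_N(t')),e_n}\,dt',\qquad N\ge\ld_n.
\]
This yields \eqref{Duhamel}. Thus $u$ is a global dominated solution and $u_0^\omega\in\Sigma$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{THM:inv}}

The conditions defining $\Omega_0$ are Borel conditions on $u_0\in L^2$. They define a Borel set $\Sigma_0\subset\Sigma$ of full measure for $\mu$, and hence for $\rho_k$. On $\Sigma_0$, the map $\Phi(t)$ is the pointwise limit of the continuous maps $u_0\mapsto u_N(t)$, so it is measurable. By Theorem \ref{THM:main}\,(ii), the maps $\Phi(t)$ form a group, with $\Phi(t)^{-1}=\Phi(-t)$.

Let $f\ge0$ be bounded and continuous on $L^2$. We let $N\to\infty$ in \eqref{invN}, using Theorem~\ref{THM:main}\,(iii), \eqref{Rconv}, and dominated convergence. The result is
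\[
\int f(\Phi(t)u_0)\,d\rho_k(u_0)=\int f(u_0)\,d\rho_k(u_0).
\]
Since such functions determine Borel probability measures on $L^2$, the measure $\rho_k$ is invariant. \qed

\section{The stability estimate}\label{SEC:stab}

Throughout this section, $\Pi$ is the identity or one of the projections $\P_{\le N}$, and all constants are absolute.

\subsection{Resolvent and Duhamel estimates}

\begin{lemma}\label{LEM:res}
For $a\ge1$, $\tau\in\R$, and $f\in L^2$, we have
\[
\big\|(a+i\tau-i\Delta)^{-1}\Pi f\big\|_3\les a^{-\frac12}\|f\|_{3/2}.
\]
\end{lemma}

\begin{proof}
Choose $m\in\N$ minimizing $|\tau+\ld_m^2|$. By \eqref{eigen}, for every $n$,
\[
2|\tau+\ld_n^2|\ge|\ld_n^2-\ld_m^2|\ge|\ld_n-\ld_m|^2\ges(n-m)^2.
\]
Expanding in eigenfunctions and using the triangle inequality, H\"older's inequality, and \eqref{bern}, we get
\[
\big\|(a+i\tau-i\Delta)^{-1}\Pi f\big\|_3\le\sum_{n=1}^\infty\frac{|\jb{f,e_n}|\,\|e_n\|_3}{|a+i(\tau+\ld_n^2)|}\les\|f\|_{3/2}\sum_{j\in\Z}\frac1{a+j^2}\les a^{-\frac12}\|f\|_{3/2}.\qedhere
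\]
\end{proof}

\begin{lemma}\label{LEM:duh}
Let $G\in L^2(\R;L^2)$ vanish outside a bounded time interval, and let
\begin{align}
w(t)=-i\int_{-\infty}^tS(t-t')\Pi G(t')\,dt'.
\label{retarded}
\end{align}
Then, with an absolute constant $C_0$, we have for all $a\ge1$
\[
\|e^{-at}w\|_{L^3_xL^2_t}\le C_0\,a^{-\frac12}\|e^{-at}G\|_{L^{3/2}_xL^2_t}.
\]
\end{lemma}

\begin{proof}
The function $w$ is bounded in $L^2$ and vanishes for very negative $t$. Thus $e^{-at}w$ and $e^{-at}G$ belong to $(L^1\cap L^2)(\R;L^2)$. Let $\wt w(\tau)$ and $\wt G(\tau)$ be their Fourier transforms in time. Since \eqref{retarded} is a convolution in time,
\[
\wt w(\tau)=-i(a+i\tau-i\Delta)^{-1}\Pi\wt G(\tau).
\]
By Lemma \ref{LEM:res} and two applications of Minkowski's inequality (as $\frac32\le2\le3$),
\[
\|\wt w\|_{L^3_xL^2_\tau}\le\|\wt w\|_{L^2_\tau L^3_x}\les a^{-\frac12}\|\wt G\|_{L^2_\tau L^{3/2}_x}\le a^{-\frac12}\|\wt G\|_{L^{3/2}_xL^2_\tau}.
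\]
We conclude by Plancherel's theorem in time for almost every $x$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:stab}}

By the symmetry $w(t)\mapsto\overline{w(-t)}$, we may assume $I=[0,T]$. Set $\delta=\|w(0)\|_2+\|E\|_{L^2(I\times\D)}$.

We first convert the initial data into a forcing term. Extend $G$ and $E$ to $\R$ by
\[
G(t)=E(t)=iS(t)w(0)\quad\text{for }-1\le t<0,\qquad G(t)=E(t)=0\quad\text{for }t\notin[-1,T].
\]
The interval $[-1,0)$ then contributes exactly $S(t)w(0)$ to \eqref{retarded} for $t\ge0$. Hence \eqref{retarded} agrees with $w$ on $I$, and we use it to extend $w$ to $\R$. We now have $\Pi w=w$, the inequality \eqref{Gbd} holds on $\R\times\D$, and $\|E\|_{L^2(\R\times\D)}\le\delta$.

Let $a=1+4C_0^2\|V\|_3^2$, and put
\[
A=\|e^{-at}w\|_{L^3_xL^2_t},\qquad B=\|e^{-at}G\|_{L^{3/2}_xL^2_t}.
\]
Note that $B<\infty$, since $G\in L^2(\R\times\D)$ has bounded support. Lemma \ref{LEM:duh} gives $A\le C_0a^{-\frac12}B$. As $V$ does not depend on time, \eqref{Gbd} and H\"older's inequality in $x$ give
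\[
B\le\|V\|_3A+Ce^a\delta\le\tfrac12B+Ce^a\delta.
\]
Therefore $A+B\les e^a\delta$.

Finally, $S(-t)w(t)$ is absolutely continuous in $L^2$, vanishes at $t=-1$, and has derivative $-iS(-t)\Pi G(t)$. Using $\Pi w=w$ and H\"older's inequality, we obtain for $t\in[0,T]$
\[
\|w(t)\|_2^2=2\operatorname{Im}\int_{-1}^t\jb{G(t'),w(t')}\,dt'\le2e^{2aT}AB\les e^{2a(1+T)}\delta^2.
\]
By the choice of $a$, this is the claimed estimate. \qed

\section{The maximal function estimate}\label{SEC:max}

In this section, we prove Proposition \ref{PROP:max}. Set $p=24k$ and $\alpha=\frac4{p-1}<\frac12$. Fix $N$ and $x\in\D\setminus\{0\}$. For $K\le N$, consider the $C^1$ function
\[
h_K(t)=\P_Ku_N(t,x).
\]
By \eqref{transfer} and Lemma \ref{LEM:gauss}\,(i), used with the exponents $0$ and $\alpha$, we have for every $t$
\begin{align}
\|h_K(t)\|_{L^p(\nu)}\le\|\P_Ku_0(x)\|_{L^p(\Omega)}\les\min\big(1,(K|x|)^{-\alpha}\big).
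\label{h1}
\end{align}
For the time derivative, a crude bound is enough. The equation \eqref{NLSN}, the second estimate in \eqref{bern}, and $4k+2\le6k$ give
\[
|h_K'(t)|\les K^3\|u_N(t)\|_2+K\|F(u_N(t))\|_2\les K^3\big(1+\|u_N(t)\|_{6k}\big)^{2k+1}.
\]
Since $\|\P_{\le N}u_0\|_{6k}\le Y$, it follows from \eqref{transfer} and Lemma \ref{LEM:gauss}\,(ii) that, for every $t$,
\begin{align}
\|h_K'(t)\|_{L^p(\nu)}\les K^3\big\|(1+Y)^{2k+1}\big\|_{L^p(\Omega)}\les K^3.
\label{h2}
\end{align}

By the fundamental theorem of calculus,
\[
\sup_{|t|\le T}|h_K(t)|^p\le|h_K(0)|^p+p\int_{-T}^T|h_K(t)|^{p-1}|h_K'(t)|\,dt.
\]
We integrate against $\nu$ and use H\"older's inequality, \eqref{h1}, and \eqref{h2} to find
\[
\int\sup_{|t|\le T}|h_K(t)|^p\,d\nu\les_TK^3(K|x|)^{-\alpha(p-1)}=K^{-1}|x|^{-4}.
\]
As $U_N(x)\le\sum_{K\le N}\sup_{|t|\le T}|h_K(t)|$, we deduce
\[
\|U_N(x)\|_{L^p(\nu)}\les_T|x|^{-\frac4p}\sum_KK^{-\frac1p}\les|x|^{-\frac1{6k}}.
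\]
Since $p\ge6k$, Minkowski's inequality now yields
\[
\big\|\|U_N\|_{6k}\big\|_{L^p(\nu)}\le\big\|\|U_N(x)\|_{L^p(\nu)}\big\|_{L^{6k}_x}\les_T\bigg(\int_\D\frac{dx}{|x|}\bigg)^{\frac1{6k}}<\infty,
\]
uniformly in $N$. This proves Proposition \ref{PROP:max}, and with it Theorems \ref{THM:main} and \ref{THM:inv}. \qed

\end{document}
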